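\documentclass[]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ax}{\operatorname{Ax}}

\title{A sharp Margulis-Soifer theorem for subgroups of one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an arbitrary subgroup of a one-relator group has no maximal subgroup of infinite index if it is solvable, and has $2^{\aleph_0}$ of them otherwise. Modulo a cyclic normal subgroup, they can be chosen free, with faithful and highly transitive coset actions. We determine which one-relator groups have a free maximal subgroup of infinite index, which have a non-free one, and which have a maximal subgroup meeting a conjugate trivially. We also exhibit hyperbolic one-relator groups in which a free group of rank six is a maximal subgroup of infinite index. This answers the four questions of Akhmedov and Mahmudov.
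\end{abstract}

\section{Introduction}

Margulis and Soifer \cite{ms} proved that a finitely generated linear group has a maximal subgroup of infinite index exactly when it is not virtually solvable. Akhmedov and Mahmudov \cite[Theorem 1]{am} recently obtained the same dichotomy for one-relator groups. In several of their cases the maximal subgroup comes from Zorn's lemma or from a proper quotient, so that little is known about its structure or its core.

\medskip

We extend their theorem to all subgroups of one-relator groups, with the largest possible number of maximal subgroups and the smallest possible core. Throughout, one-relator groups are finitely generated, but their subgroups need not be. An action on an infinite set is \emph{highly transitive} if it is $k$-transitive for every $k$.

\begin{thm}\label{thm:main}
Let $G$ be any subgroup of a one-relator group.

a) If $G$ is solvable, then every maximal subgroup of $G$ has finite index.

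b) Otherwise, $G$ has a largest cyclic normal subgroup $N$. It is trivial or infinite, and it lies in every maximal subgroup of infinite index. There are $2^{\aleph_0}$ pairwise non-conjugate maximal subgroups $M$ of infinite index such that $M/N$ is free and $G/N$ acts faithfully and highly transitively on $G/M$.
\end{thm}

In particular, Question 4 of \cite{am}, on the number of maximal subgroups, has a positive answer.

\medskip

Let us compare Theorem \ref{thm:main} with other earlier work. Gelander and Glasner \cite{gg} constructed faithful primitive actions of groups of tree automorphisms. High transitivity was proved by Hull and Osin \cite{ho} for countable acylindrically hyperbolic groups with trivial finite radical. It was proved by Fima, Le Ma\^itre, Moon and Stalder \cite{fmms} for countable groups with a minimal action of general type on a simplicial tree which is topologically free on the boundary. Nyberg-Brodda \cite{nb}, extending \cite{mo,mv}, showed that a finitely generated subgroup of a one-relator group is acylindrically hyperbolic, virtually cyclic, a generalized Baumslag-Solitar group, or a strictly ascending HNN extension of a non-abelian free group. He also showed that groups of the last kind virtually map onto non-elementary hyperbolic groups. These results do not provide faithful highly transitive actions of the ascending extensions, and the classification does not cover infinitely generated subgroups. We treat these two cases by means of actions on $\R$-trees by homotheties and actions on ultraproducts of trees.

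\medskip

Next, we settle {\bf the Freeness Problem} of \cite{am} in this class. Free maximal subgroups of infinite index were found there for non-cyclic one-relator groups that have torsion or are $2$-free, and for some further examples.

\begin{thm}\label{thm:free}
For a non-solvable subgroup $G$ of a one-relator group, the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ has no infinite cyclic normal subgroup;
\item[(ii)] $G$ has a faithful primitive action;
\item[(iii)] $G$ has a faithful highly transitive action;
\item[(iv)] $G$ has a free maximal subgroup of infinite index;
\item[(v)] $G$ has a maximal subgroup $M$ with $M\cap cMc^{-1}=1$ for some $c\in G$.
\end{enumerate}
\end{thm}

A solvable one-relator group satisfying (v) is finite by Theorem \ref{thm:main}, hence cyclic of prime order. So Theorem \ref{thm:free} answers Question 3 of \cite{am}. The following theorem answers Question 2. It uses Wilton's work \cite{wilton}, and it strengthens his characterization of free and surface groups among non-solvable one-relator groups.

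\begin{thm}\label{thm:nonfree}
A non-solvable one-relator group has a non-free maximal subgroup of infinite index if and only if it is neither a free group nor a closed surface group.
\end{thm}

Finally, {\bf the Finite Generation Problem}, which is Question 1 of \cite{am}, has a positive solution.

\begin{thm}\label{thm:fg}
There is a torsion-free hyperbolic one-relator group with a maximal subgroup of infinite index which is free of rank $6$.
\end{thm}

Theorem \ref{thm:main} is proved in Sections \ref{sec:branch}--\ref{sec:general}, and the other three theorems in Sections \ref{sec:free}, \ref{sec:nonfree} and \ref{sec:fg}. Section \ref{sec:fg} can be read on its own.

\section{Branch systems and highly transitive actions}\label{sec:branch}

We begin by isolating the properties of half-trees that we need. Let a group $G$ act on a set $T$, and write $U^c=T\setminus U$. For $H\leq G$, a set $U\subseteq T$ is \emph{$H$-wandering} if $hU\cap U=\emptyset$ for all $h\in H\setminus\{1\}$.

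\begin{defn}
Fix a non-empty $G$-invariant family of non-empty subsets of $T$, called \emph{branches}, which is closed under complements. A subgroup $H$ is \emph{thin} if every branch contains an $H$-wandering branch. The family is a \emph{branch system} for $G$ if the following hold.
\begin{enumerate}
\item[(B1)] For all branches $U,V$, one of $U,U^c$ is contained in one of $V,V^c$.
\item[(B2)] Every branch $U$ contains two disjoint translates of $U^c$.
\item[(B3)] If $g\neq 1$, then every branch contains a branch $V$ with $gV\cap V=\emptyset$.
\item[(B4)] If $gU\subsetneq U$ for some branch $U$, then $\langle g\rangle$ is thin.
\end{enumerate}
\end{defn}

By (B2) we can move $U^c$ into $U$ and $V^c$ into $V$. Together with (B1), this gives
\begin{equation}\label{eq:prox}
\text{for all branches $U,V$ there is $g\in G$ with } gU^c\subseteq V.
\end{equation}
We say that a \emph{generic} branch has a given property if the property passes to smaller branches and every branch contains a branch which has it. Finitely many such properties can be imposed at once, on a branch or on prescribed translates of it. For example, finite subgroups are thin by (B3). Conjugates of thin subgroups are thin.

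\begin{lem}\label{lem:sep}
Let $G$ have a branch system, and let $H\leq G$ be thin.
\begin{enumerate}
\item[(a)] If $Y$ is an $H$-wandering branch, then a generic branch lies in an $H$-translate of $Y$ or misses $HY$.
\item[(b)] If $Ha\neq Hb$, then $HaU\cap HbU=\emptyset$ for a generic branch $U$.
\item[(c)] Any branches $U,V$ contain branches $U',V'$ with $HU'\cap HV'=\emptyset$.
\item[(d)] Every $y\in G\setminus\{1\}$ has a conjugate outside $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If a branch meets $hY$ without lying in it, then by (B1) it contains $hY$ or $hY^c$. The branch $hY^c$ contains an $H$-translate of $Y$ if $H\neq1$, and misses $HY$ if $H=1$.

(b) Given a branch, shrink it to a branch $U$ such that $Y=bU$ is $H$-wandering. Keep $Y$ fixed. By (a), after shrinking $U$ again, either $aU$ misses $HY$ and we are done, or $h^{-1}aU\subseteq Y$ for some $h\in H$. Since $b^{-1}h^{-1}a\neq1$, by (B3) we may assume that $h^{-1}aU$ and $bU$ are disjoint. Disjoint subsets of the wandering set $Y$ have disjoint $H$-orbits.

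(c) We may assume that $V$ is $H$-wandering. Take disjoint branches $V_1,V_2\subseteq V$ and apply (a) to both. We obtain $U'\subseteq U$ which misses $HV_1$ or $HV_2$.

(d) By (B3) and (B2) there is a branch $V$ with $V\cup yV\neq T$. Take an $H$-wandering branch $U$, and $g$ with $gU^c\subseteq V$. Then $gU\cap ygU\neq\emptyset$, so $g^{-1}yg\notin H$.
\end{proof}

We will build a point stabilizer by repeatedly adjoining elements $b_iga_i^{-1}$. This scheme is that of Hull and Osin \cite{ho}, and inductive constructions of the stabilizer go back to Hickin \cite{hickin}. What we have to show is that thinness survives each step.

\begin{prop}\label{prop:step}
Let $G$ have a branch system, let $H$ be thin, and let $S\subseteq G\setminus H$ be finite. Suppose that the cosets $Ha_1,\dots,Ha_k$ are distinct, and so are $Hb_1,\dots,Hb_k$. Then there is $g\in G$ such that the elements $x_i=b_iga_i^{-1}$ freely generate a free group $F_k$, and $H'=\langle H,F_k\rangle$ is the free product $H*F_k$, is thin, and misses $S$.
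\end{prop}

\begin{proof}
By Lemma \ref{lem:sep}(b),(c), choose branches $U,V,W$ such that the sets
\begin{equation}\label{eq:pieces}
ha_iU,\quad hb_iV\qquad (h\in H,\ 1\leq i\leq k)
\end{equation}
are pairwise disjoint and miss $W\cup SW$. Choose $g$ with $gU^c\subseteq V$, and replace $V$ by $gU^c$. Then $x_i(a_iU^c)=b_iV$. Let $Z$ be the union of the sets \eqref{eq:pieces}, and let $D=Z^c$. This set is $H$-invariant and contains $W\cup SW$.

The abstract free product $L$ of $H$ and the free group on $x_1,\dots,x_k$ acts on $T$ through $G$. Its Bass-Serre tree $\mathcal T$ has vertex set $L/H$, and an edge $e$ from $\gamma H$ to $\gamma x_iH$ for each $\gamma\in L$ and each $i$. Put
\[
Y_e=\gamma b_iV,\qquad Y_{\bar e}=Y_e^c=\gamma x_ia_iU,\qquad D_{\gamma H}=\gamma D.
\]
The branches attached to the oriented edges leaving the vertex $H$ are exactly the sets \eqref{eq:pieces}. So at every vertex $v$ the branches of the outgoing edges, together with $D_v$, partition $T$. Hence the branches $Y_e$ decrease along reduced paths, and $D_v\subseteq Y_e$ whenever $e$ points towards $v$. In particular the sets $D_v$ are pairwise disjoint, that is, $\gamma D\cap D=\emptyset$ for $\gamma\in L\setminus H$. This shows that $L\to H'$ is an isomorphism and that $H'\cap S=\emptyset$.

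A generic branch $B$ lies in $Y_e$ or in $Y_{\bar e}$ for every $e$. Indeed, a branch for which this fails contains some $Y_e$ by (B1). It then contains an $H'$-translate of $W$, which has the required property.

Given such a $B$, orient each edge of $\mathcal T$ so that $B\subseteq Y_e$. At most one edge leaves each vertex, so all edges point towards a unique vertex or end $\xi(B)$. If $\gamma\in H'$ and $\gamma B\cap B\neq\emptyset$, then $\gamma B$ and $B$ define the same orientation. Thus $\gamma$ lies in the stabilizer $J$ of $\xi(B)$ in $H'$. Edge stabilizers of $\mathcal T$ are trivial, so $J$ is conjugate to $H$, or trivial, or generated by a hyperbolic automorphism of $\mathcal T$. Such an automorphism maps some $Y_e$ properly into itself. By (B4), $J$ is thin in all cases. A $J$-wandering branch inside $B$ is $H'$-wandering, so $H'$ is thin.
\end{proof}

\begin{prop}\label{prop:ht}
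Let $G$ be a countable group with a branch system, and let $H_0$ be thin. Then $G$ has $2^{\aleph_0}$ pairwise non-conjugate subgroups $M=H_0*F$, with $F$ free of infinite rank, whose coset actions are faithful and highly transitive. These subgroups are maximal and of infinite index.
\end{prop}

\begin{proof}
Enumerate the non-trivial elements of $G$, and the pairs $(\bar a,\bar b)$ of finite tuples in $G$ of equal length. Starting from $H=H_0$ and $S=\emptyset$, we enlarge a thin subgroup $H$ and a finite set $S$ disjoint from it. The $n$-th stage has three steps.
\begin{enumerate}
\item If the $n$-th pair satisfies the hypothesis of Proposition \ref{prop:step}, replace $H$ by $H'$. Note that $H'b_ig=H'a_i$ for all $i$.
\item Using Lemma \ref{lem:sep}(d), add to $S$ a conjugate of the $n$-th non-trivial element.
\item Using Proposition \ref{prop:step} with $k=1$, find $x$ of infinite order such that $\langle H,x\rangle=H*\langle x\rangle$ is thin and misses $S$. Then either replace $H$ by $H*\langle x\rangle$, or add $x$ to $S$.
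\end{enumerate}
Let $M$ be the union of the groups $H$. It has the form $H_0*F$, and $F$ has infinite rank because Step 1 applies to all pairs of $1$-tuples. Cosets which are distinct modulo $M$ were distinct at every stage, so Step 1 gives high transitivity. Step 2 gives faithfulness, and hence infinite index. A point stabilizer of a $2$-transitive action is maximal. Finally, different sequences of decisions in Step 3 give different subgroups, and each conjugacy class of subgroups is countable.
\end{proof}

\section{The case of mapping tori and locally free groups}\label{sec:trees}

A \emph{half-tree} of an $\R$-tree $T$ is a component of some $T\setminus\{p\}$, or the complement of such a component. Half-trees are convex and satisfy (B1). We will use two elementary facts.
\begin{enumerate}
\item[(T1)] A line meets at most two of any three disjoint half-trees.
\item[(T2)] If a half-tree misses the axis $\Ax(w)$ of a hyperbolic isometry $w$, then it projects to a single point of the axis, and so it is $\langle w\rangle$-wandering.
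\end{enumerate}
A \emph{homothety} is a bijection multiplying all distances by a positive constant. When $G$ acts by homotheties, an \emph{axis} means the axis of an element of $G$ which acts as a hyperbolic isometry. The convex hull of all axes is $G$-invariant.

\begin{prop}\label{prop:tree}
Let $G$ act by homotheties on an $\R$-tree $T$ which has two disjoint axes and is the convex hull of its axes. Suppose that the pointwise stabilizer of every half-tree is trivial or infinite cyclic. Let $N$ be the kernel of the action. Then the half-trees form a branch system for $G/N$, in which every non-isometry generates a thin subgroup.
\end{prop}

\begin{proof}
Every half-tree $U$ contains an axis. Indeed, $U^c$ is convex, so $U$ meets some $\Ax(w)$, and we may assume that it contains the attracting end. One of two disjoint axes does not have the repelling end of $w$ as an end, and a high power of $w$ carries it into $U$. Now if $\Ax(w)\subseteq U$, then by (T2) the half-trees $wU^c$ and $w^2U^c$ lie in $U$, at positive distance from each other. This proves (B2), and hence \eqref{eq:prox}.

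Let $N_U$ be the pointwise stabilizer of $U$. We claim that $N_U=N$. By \eqref{eq:prox}, either all $N_U$ are trivial, or all are infinite cyclic. In the second case nested half-trees have commensurable stabilizers. For disjoint half-trees $U_1,U_2\subseteq U$ we have the chain
\[
U\supseteq U_1\subseteq U_2^c\supseteq U^c,
\]
so $N=N_U\cap N_{U^c}$ has finite index in $N_U$. This index is invariant under translation and monotone under inclusion, so by \eqref{eq:prox} it does not depend on $U$. Hence nested half-trees have equal stabilizers, and the same chain gives $N_U=N_{U^c}=N$.

We check (B3) and (B4) for $g\notin N$ according to its type.

\medskip\noindent
{\bf Case 1. $g$ is a hyperbolic isometry.} Every half-tree contains three disjoint ones, so $\langle g\rangle$ is thin by (T1) and (T2).

\medskip\noindent
{\bf Case 2. $g$ is an elliptic isometry.} Then $g$ maps no half-tree properly into itself, so only (B3) is needed. Since $g$ fixes the midpoint of each segment $[x,gx]$, it is enough to find in a given half-tree a smaller one containing no fixed point of $g$. Take disjoint half-trees $U_1,U_2$ inside the given one. We are done unless $g$ fixes some $y\in U_1$. By the claim, $g$ moves some $x\in U_2$. As $T$ has no leaves, there is a component of $T\setminus\{x\}$ not containing $y$. It lies in $U_2$ and contains no fixed point.

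\medskip\noindent
{\bf Case 3. $g$ is not an isometry.} We show that $\langle g\rangle$ is thin. We may assume that $g$ contracts distances, so that it fixes a point $p$ of the completion of $T$. Two half-trees at positive distance from $p$ cannot cover $T$, so they are nested or disjoint. By the first paragraph, any half-tree contains a half-tree $B$ at positive distance from $p$. Take disjoint half-trees $B_1,B_2\subseteq B$, and suppose that neither is $\langle g\rangle$-wandering. Then $g^{m_i}B_i$ meets $B_i$ for some $m_i\geq1$. Being closer to $p$, it contains $B_i$. If $m$ is a large multiple of $m_1m_2$, then $g^mB_i$ contains $B_i$ and is closer to $p$ than $B$ is. So it contains $B$, for both $i=1,2$. This is impossible, as $g^mB_1\cap g^mB_2=\emptyset$.
\end{proof}

\begin{prop}\label{prop:locfree}
Every countable non-abelian locally free group has a branch system.
\end{prop}

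\begin{proof}
Write the group as an increasing union of finitely generated free groups, with Cayley trees $T_n$. It acts on the set-theoretic ultraproduct $T$ of the $T_n$ along a non-principal ultrafilter $\omega$. Call an ultraproduct of half-trees a half-tree of $T$. For $g\neq1$, let $\Ax(g)$ be the ultraproduct of the axes of $g$. The statements (B1), (T1) and (T2) pass to $T$. Declare a half-tree $U$ to be a branch if both $U$ and $U^c$ contain an axis.

To see that branches exist, take non-commuting elements $a,b$. We may assume that their translation lengths in $T_n$ satisfy $|a|\leq|b|$ for $\omega$-almost all $n$. Their axes in $T_n$ overlap in length at most $|a|+|b|\leq2|b|$, since otherwise their commutator would fix a point. So the axes of $a$ and $b^3ab^{-3}$ are disjoint, and a half-tree separates them.

Now (B2) follows from (T2), and all cyclic subgroups are thin as in Case 1 above. This gives (B3) and (B4).
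\end{proof}

Let $F$ be a free group of finite rank at least $2$, and let $\theta$ be an injective endomorphism of $F$. Put
\[
F*_\theta=\langle F,t\mid txt^{-1}=\theta(x),\ x\in F\rangle,\qquad K=\bigcup_{n\geq0}t^{-n}Ft^n .
\]
The subgroup $K$ is normal, with infinite cyclic quotient.

\begin{lem}\label{lem:limit}
The group $F$ acts isometrically and minimally on an $\R$-tree $T_0$, with trivial arc stabilizers and with point stabilizers of rank less than that of $F$, in such a way that some map $f:T_0\to T_0$ satisfies $f(xp)=\theta(x)f(p)$ and multiplies distances by a constant $\lambda\geq1$. If $\theta$ is not surjective, then $T_0$ can be taken simplicial.
\end{lem}

\begin{proof}
For automorphisms this is a theorem of Gaboriau, Jaeger, Levitt and Lustig \cite{gjll}, the bound on ranks being due to Gaboriau and Levitt \cite{gl}; see also \cite[Section 1.c]{ll}.

Suppose that $\theta$ is not surjective. By Mutanguha's theorem on expanding relative immersions \cite{mut}, there is a minimal simplicial $F$-tree, not a point and with trivial edge stabilizers, which admits a $\theta$-equivariant immersion $f$ into itself. Thus $f$ is injective and sends edges to non-trivial edge paths. Its transition matrix on the finitely many orbits of edges is non-negative, integral and not nilpotent. By the Perron-Frobenius theorem there are $F$-invariant non-negative edge lengths, not all zero, which $f$ multiplies by some $\lambda\geq1$. As $f$ is injective, it multiplies all the resulting distances between vertices by $\lambda$. Collapse the edges of length zero, and make $f$ linear on the others. We obtain a minimal tree $T_0$ which is not a point, and whose vertex stabilizers are therefore proper free factors.
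\end{proof}

Let $T_\theta$ be the direct limit of the trees $(T_0,\lambda^{-n}d)$, $n\geq0$, along the isometric embeddings given by $f$. Let $x\in F$ act on the $n$-th tree as $\theta^n(x)$, and let $t$ act as $f$. This defines an action of $F*_\theta$ by homotheties on the $\R$-tree
\[
T_\theta=\bigcup_{n\geq0}t^{-n}T_0 .
\]
The group $K$ acts isometrically with trivial arc stabilizers, because $t^{-n}Ft^n$ does so on $t^{-n}T_0$. Hence pointwise stabilizers of arcs in $F*_\theta$ embed in $\Z$.

\begin{prop}\label{prop:torus}
Let $E\leq F$ be a non-abelian subgroup, possibly of infinite rank, with $\theta(E)\leq E$. Let $G=\langle E,t\rangle\leq F*_\theta$. Then $G/N$ has a branch system for some trivial or infinite cyclic normal subgroup $N$.
\end{prop}

\begin{proof}
The group $G$ is the mapping torus of $\theta|_E$. So we may replace $F$ by a subgroup of least rank which contains $E$ and is mapped into itself by $\theta$. Suppose that $E$ fixes $p\in T_0$. Then $\theta(E)$ fixes both $p$ and $f(p)$, so $f(p)=p$. The stabilizer of $p$ is then mapped into itself by $\theta$, contains $E$, and has smaller rank than $F$, a contradiction.

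Thus $E$ fixes no point of $T_0$. It preserves no end and no line either, because it is non-solvable and arc stabilizers are trivial. Hence $E$ has two disjoint axes. Apply Proposition \ref{prop:tree} to the convex hull of the axes of $G$ in $T_\theta$.
\end{proof}

\section{The case of an arbitrary subgroup}\label{sec:general}

A \emph{Magnus subgroup} of a one-relator group is generated by a subset of the generators which omits a letter of the cyclically reduced relator. It is free on that subset. A \emph{Magnus splitting} is an HNN extension
\[
\Gamma=\langle P,t\mid tA_0t^{-1}=A_1\rangle
\]
of a one-relator group $P$ over Magnus subgroups $A_0,A_1$. We give its Bass-Serre tree a $\Gamma$-invariant orientation.

We recall two facts from the Magnus-Moldavanskii method \cite[Section IV.5]{ls}. First, every epimorphism onto $\Z$ from a one-relator group with non-trivial relator is the exponent sum of $t$ in some Magnus splitting. Second, a one-relator group whose relator involves at least two generators embeds in a Magnus splitting in which $P$ has a shorter relator.

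Part (a) of the next lemma is Bagherzadeh's theorem \cite{bag}. The use of inertia to control path stabilizers in part (b) follows Linton \cite{linton}.

\begin{lem}\label{lem:magnus}
In the tree of a Magnus splitting:
\begin{enumerate}
\item[(a)] two distinct edges with the same origin, or with the same terminus, have trivial or infinite cyclic common stabilizer;
\item[(b)] the pointwise stabilizer of a ray is free of finite rank.
\end{enumerate}
\end{lem}

\begin{proof}
Collins \cite{col04,col08} proved the following for Magnus subgroups $A,A'$ of $P$, possibly equal. The group $A\cap pA'p^{-1}$ is cyclic unless $p\in AA'$. Moreover, $A\cap A'$ is $C$ or $C*\Z$, where $C$ is generated by the common generators. The first statement, with $A=A'$, gives (a).

A subgroup $J$ of a free group is \emph{inert} if $\operatorname{rank}(J\cap L)\leq\operatorname{rank}L$ for all subgroups $L$. Cyclic subgroups are inert. Rosenmann \cite{ros} proved that $J$ is inert if, for some ordered basis $y_1,y_2,\dots$, the rank of $J\cap\langle y_1,\dots,y_i\rangle$ grows by at most one as $i$ grows by one. This applies to $C$ and to $C*\Z$, if we list the generators of $C$ first. Therefore the common stabilizer of two adjacent edges is inert in the stabilizer of each.

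Let $F_n$ be the pointwise stabilizer of the first $n$ edges of a ray. By inertia, the ranks of the $F_n$ do not increase, so they are at most $r=\operatorname{rank}F_1$. Every finite subgraph of the Schreier graph of $\bigcap_nF_n$ in $F_1$ embeds in the Schreier graph of $F_n$ for large $n$. So $\bigcap_nF_n$ has rank at most $r$.
\end{proof}

\begin{prop}\label{prop:structure}
Let $G$ be a subgroup of a one-relator group. Then $G$ is abelian, or $G$ is a finitely generated solvable linear group, or $G/N$ has a branch system for some trivial or infinite cyclic normal subgroup $N$.
\end{prop}

\begin{proof}
Assume that $G$ is non-abelian, and embed it in a one-relator group whose relator is as short as possible. If the relator involves at least two generators, then $G$ embeds in a Magnus splitting $\Gamma$, and by minimality it fixes no vertex of the tree. Otherwise $G$ lies in a free product $\Gamma$ of cyclic groups. This acts on a tree with cyclic vertex stabilizers and trivial edge stabilizers. Again $G$ fixes no vertex, and the conclusions of Lemma \ref{lem:magnus} hold. We go through the usual four types of actions on a tree.

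\medskip\noindent
{\bf Case 1. All elements of $G$ are elliptic.} Then $G$ fixes an end, and each finitely generated subgroup fixes a ray. So $G$ is locally free, and Proposition \ref{prop:locfree} applies.

\medskip\noindent
{\bf Case 2. $G$ fixes an end and has a hyperbolic element.} Let $s\in G$ be a hyperbolic element of least translation length, translating away from the end. Let $\rho$ be a ray in its axis converging to the end, and let $F$ be the pointwise stabilizer of $\rho$ in $\Gamma$. By Lemma \ref{lem:magnus}(b), $F$ is free of finite rank. Since $s\rho\supseteq\rho$, we have $sFs^{-1}\leq F$. Put $E=G\cap F$. The elliptic elements of $G$ form the normal subgroup $\bigcup_n s^{-n}Es^n$, with complement $\langle s\rangle$. So $G$ is the mapping torus of conjugation by $s$ on $E$. If $E$ is cyclic, then $G\cong BS(1,n)$ for some $n$. Otherwise Proposition \ref{prop:torus} applies.

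\medskip\noindent
{\bf Case 3. $G$ preserves a line and exchanges its ends.} Some element exchanges two adjacent edges of the line. By Lemma \ref{lem:magnus}(a), the kernel of the action on the line is cyclic. So $G$ is cyclic-by-dihedral, hence finitely generated, solvable and virtually abelian.

\medskip\noindent
{\bf Case 4. $G$ has two disjoint axes.} Every half-tree of the convex hull of the axes contains three edges at one vertex. Lemma \ref{lem:magnus}(a) applies to two of them. Hence the hypotheses of Proposition \ref{prop:tree} hold.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
A countable group with a branch system contains a non-abelian free group, by Proposition \ref{prop:ht}. So a solvable $G$ is abelian, or finitely generated and linear. Part a) is clear in the first case and follows from \cite{ms} in the second.

Let $G$ be non-solvable, and take $N$ from Proposition \ref{prop:structure}. Apply Proposition \ref{prop:ht} to $G/N$ with $H_0=1$, and take preimages. This gives the required subgroups $M$, and each of them has core $N$.

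Now let $C=\langle z\rangle$ be any cyclic normal subgroup of $G$, and let $M$ be any maximal subgroup of infinite index. We argue as in \cite[Section 4]{am}. If $C\not\leq M$, then $G=MC$. So $C$ is infinite and $C\cap M=1$, and then $M<M\langle z^2\rangle<G$, which is impossible. Hence $C\leq M$. Taking $M$ with core $N$, we get $C\leq N$.
\end{proof}

\section{Free maximal subgroups of infinite index}\label{sec:free}

In a highly transitive action any two point stabilizers have infinite intersection. So condition (v) of Theorem \ref{thm:free} needs a different construction.

Let $G$ have a branch system on $T$, and fix $c\in G$. Say that $H\leq G$ \emph{converges into} a set $O\subseteq T$ if a generic branch $B$ satisfies $hB\subseteq O$ for all but finitely many $h\in H$. Call $H$ \emph{$c$-separated} if it converges into some $O$ with $O\cap cO=\emptyset$. The trivial group is $c$-separated, with $O=\emptyset$.

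If $H$ is $c$-separated, then $H\cap cHc^{-1}$ converges into both $O$ and $cO$, so it is finite. In particular, it is trivial when $H$ is torsion-free.

\begin{lem}\label{lem:csep}
In Proposition \ref{prop:step}, suppose also that $H$ is $c$-separated, and that $a_ia_j^{-1},\,b_ib_j^{-1}\notin HcH$ for all $i,j$, including $i=j$. Then $H'$ can be chosen $c$-separated.
\end{lem}

\begin{proof}
Let $H$ converge into $O$, where $O\cap cO=\emptyset$. We use the notation of the proof of Proposition \ref{prop:step}, and we shrink $U$ and $V$ twice before choosing $g$.

First, arrange that all but finitely many members of the family \eqref{eq:pieces} lie in $O$. Call the remaining members exceptional; this finite set of indices is now kept fixed. Second, arrange that for every exceptional member $Y$, the branches $cY$ and $c^{-1}Y$ are $H$-wandering and miss $Z$. This is possible by Lemma \ref{lem:sep}(b),(c), because the hypothesis gives $Hc^{\pm1}ha_i\neq Ha_j$ and $Hc^{\pm1}hb_i\neq Hb_j$ for $h\in H$.

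Then $Z\cap cZ=\emptyset$. Indeed, if $Y\cap cY'\neq\emptyset$ for two members $Y,Y'$, then neither is exceptional, and so $O$ meets $cO$. Put
\[
O_1=O\setminus(cZ\cup c^{-1}Z),\qquad O'=O_1\cup Z .
\]
Then $O'\cap cO'=\emptyset$. The set $O_1$ is obtained from $O$ by removing the finitely many wandering branches $c^{\pm1}Y$ with $Y$ exceptional. By Lemma \ref{lem:sep}(a), each of these meets at most one $H$-translate of a generic branch. So $H$ converges into $O_1$.

A generic branch $B$ determines a vertex or end $\xi(B)$ of $\mathcal T$. For $\gamma\in H'$ we have $\gamma B\subseteq Z$, unless $\gamma\xi(B)$ is the vertex $H$. The elements $\gamma$ of the latter kind, if there are any, form a coset $H\delta$. After shrinking $B$, we have $h\delta B\subseteq O_1$ for all but finitely many $h\in H$. Thus $H'$ converges into $O'$.
\end{proof}

The conclusion of the next proposition, without freeness, was obtained for $PSL(n,\Z)$, $n\geq3$, by Gelander and Meiri \cite{gm}.

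\begin{prop}\label{prop:trivint}
A countable group $G$ with a branch system has a free maximal subgroup $M$ such that $M\cap cMc^{-1}=1$ for some $c\in G$.
\end{prop}

\begin{proof}
Take $c$ of infinite order and $S=\{c^2,c^3\}$. We build an increasing chain of free, thin, $c$-separated subgroups missing $S$, each a free factor of the next.

First apply Lemma \ref{lem:csep} to the trivial group, with $\bar a=\bar b=(1,c^2,c^5)$. We get the group $\langle g,c^2gc^{-2},c^5gc^{-5}\rangle$. Any subgroup $H$ containing it meets both $c^2Hc^{-2}$ and $c^3Hc^{-3}$ non-trivially. On the other hand, if $H\cap cHc^{-1}=1$, then $H\cap dHd^{-1}=1$ for all $d\in Hc^{\pm1}H$. Hence all groups $H$ in our chain will satisfy
\begin{equation}\label{eq:avoid}
c^2,c^3\notin H\cup HcH\cup Hc^{-1}H .
\end{equation}

Now go through the elements $y\in G$. If $y\notin H\cup Hc^{\pm1}H$ for the current group $H$, apply Lemma \ref{lem:csep} with $\bar a=(1,y)$ and $\bar b=(1,c^2)$, as \eqref{eq:avoid} allows. The new group $H'$ contains elements $g$ and $c^2gy^{-1}$, so $y\in H'c^2H'$.

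The union $M$ of the chain is free, satisfies \eqref{eq:avoid} and $M\cap cMc^{-1}=1$, and
\[
G=M\cup McM\cup Mc^{-1}M\cup Mc^2M .
\]
In particular $c^3\in Mc^2M$. A subgroup properly containing $M$ therefore contains $c$, or contains both $c^2$ and $c^3$. In either case it contains $c$, so it equals $G$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:free}}]
Condition (i) says that $N=1$. It implies (ii), (iii) and (iv) by Theorem \ref{thm:main}, and (v) by Propositions \ref{prop:structure} and \ref{prop:trivint}.

Each of (ii), (iii) and (v) provides a maximal subgroup with trivial core. It has infinite index, so it contains $N$, and $N=1$.

Finally, suppose that $M$ is as in (iv) and $N\neq1$. The free group $M$ has the non-trivial cyclic normal subgroup $N$, so it is cyclic. Then $M/N$ is finite, hence thin in $G/N$. By Proposition \ref{prop:ht} it is not maximal, a contradiction.
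\end{proof}

\section{Non-free maximal subgroups of infinite index}\label{sec:nonfree}

To prove Theorem \ref{thm:nonfree} we must place some non-free subgroup inside a maximal subgroup of infinite index. A subgroup is \emph{profinitely dense} if it maps onto every finite quotient. In a finitely generated group, a proper profinitely dense subgroup lies in a maximal subgroup, which must have infinite index \cite{ms}. Conversely, maximal subgroups of infinite index are profinitely dense. The first lemma is the ping-pong argument of Margulis and Soifer.

\begin{lem}\label{lem:zorn}
Let $G$ be finitely generated. Let $\mathcal B$ be a branch system for $G$ or, if $G$ is non-elementary hyperbolic, the family of non-empty open subsets of $\partial G$. If some $\Omega\in\mathcal B$ is $H$-wandering, then $H$ lies in a maximal subgroup of infinite index.
\end{lem}

\begin{proof}
Property \eqref{eq:prox} holds in both settings. List the cosets $G_jy_j$, $j\geq1$, of the normal subgroups of finite index, with repetitions if necessary. Choose pairwise disjoint $U_j,V_j\in\mathcal B$ inside $\Omega$. For each $j$, take disjoint $U'\subseteq y_jU_j$ and $V'\subseteq V_j$ in $\mathcal B$, and $g$ with $g(U')^c\subseteq V'$. All positive powers of $g$ have the same property, so we may assume that $g\in G_j$. Then $g_j=gy_j$ lies in $G_jy_j$ and maps $U_j^c$ into $V_j$.

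The elements $g_j$ freely generate a free group $F$, whose non-trivial elements map $\Omega^c$ into $\Omega$. Hence $\langle H,F\rangle=H*F$. This subgroup is profinitely dense, and it is proper because it is not finitely generated.
\end{proof}

A group is \emph{cubulated} if it is the fundamental group of a compact non-positively curved cube complex.

\begin{lem}\label{lem:cube}
Let $G$ be torsion-free, hyperbolic and virtually cubulated. If $G$ is neither free nor a closed surface group, then it has a non-free maximal subgroup of infinite index.
\end{lem}

\begin{proof}
As $G$ is torsion-free, it is neither virtually free nor virtually a surface group. Wilton \cite[Theorem A]{wilton} proved that a cubulated hyperbolic group which is neither free nor a surface group has a one-ended quasiconvex subgroup of infinite index. So $G$ has such a subgroup $H$. The limit set of $H$ is a proper closed subset of $\partial G$, and $H$ acts freely and properly discontinuously on its complement. Thus Lemma \ref{lem:zorn} applies.
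\end{proof}

\begin{lem}\label{lem:gbs}
Let $G$ be a torsion-free non-solvable one-relator group which commensurates an infinite cyclic subgroup $\langle z\rangle$. Then $G$ has a non-free maximal subgroup of infinite index.
\end{lem}

\begin{proof}
By Kropholler's theorem \cite[Theorem C]{krop}, $G$ is a generalized Baumslag-Solitar group. The analysis of these groups in \cite[Section 3]{am}, which follows Button and Kropholler \cite{bk}, shows that $G$ is large or maps onto $BS(p,q)$ with $p,q$ coprime and $|p|,|q|\geq2$. In both cases $G$ has a non-cyclic finite quotient, so no maximal subgroup of infinite index is cyclic. A non-cyclic free group commensurates no infinite cyclic subgroup. It therefore suffices to find a maximal subgroup of infinite index containing a non-trivial power of $z$.

Suppose that a subgroup of finite index maps onto $F_2$, with kernel $L$. By the fact just mentioned, $L$ contains a non-trivial power of $z$. So does its core $L_0$ in $G$, which is an intersection of finitely many conjugates of $L$. The group $G/L_0$ virtually embeds in a finite product of free groups. It is thus linear, and it is not virtually solvable (compare \cite[Proposition 2.1]{am}). Pull back a maximal subgroup given by \cite{ms}.

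Suppose that $G$ maps onto $BS(p,q)=\langle a,t\mid ta^pt^{-1}=a^q\rangle$. The image of $z$ generates a commensurated subgroup. So it is elliptic in the locally finite Bass-Serre tree, and a positive power of it lies in $\langle a\rangle$. Put $s=tat^{-1}at$ and $D=\langle a,s\rangle$. In a finite quotient, the order of $a$ is prime to $pq$. Hence $\langle a\rangle$ is normal there, and $s\equiv t$ modulo $\langle a\rangle$. Thus $D$ is profinitely dense.

We have $sa^ps^{-1}=a^q$, and substituting $s$ for $t$ in a Britton-reduced word gives a Britton-reduced word of three times the $t$-length. So $t\notin D$. Pull back a maximal subgroup containing $D$.
\end{proof}

\begin{lem}\label{lem:subtree}
Suppose that $G$ commensurates no infinite cyclic subgroup. Let $T$ be the tree of a non-ascending Magnus splitting of $G$, or let $G=F*_\theta$ and $T=T_\theta$. If $H\leq G$ preserves a non-empty proper subtree of $T$, then $H$ lies in a maximal subgroup of infinite index.
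\end{lem}

\begin{proof}
Proposition \ref{prop:tree} applies to $T$, and $N=1$. By Lemma \ref{lem:zorn}, we need one $H$-wandering half-tree. The closure $Y$ of the invariant subtree is still proper, as $T$ has no leaves. Let $C$ be a component of $T\setminus Y$. It is a half-tree attached to $Y$ at a point $p$. Its stabilizer $J$ in $H$ fixes $p$, and the other elements of $H$ move $C$ off itself. So it suffices to find a $J$-wandering half-tree in $C$.

Suppose that $T=T_\theta$ and $\lambda>1$. An isometry in $J$ fixes an arc issuing from $p$, so $J\cap K=1$. Hence $J$ is trivial or generated by a non-isometry, and it is thin.

In the remaining cases $G$ acts by isometries, and some segment $I_0$ has trivial or infinite cyclic pointwise stabilizer. We claim that some segment has trivial pointwise stabilizer; the argument is that of \cite[Lemma 2.1]{nb}. Suppose not. Then two translates of $I_0$ on a common line have commensurable infinite cyclic stabilizers. By \eqref{eq:prox}, $I_0$ lies on an axis $\Ax(w)$. For $g\in G$, the line joining an end of $\Ax(w)$ to a different end of $g\Ax(w)$ contains $w^nI_0$ and $gw^mI_0$ for some $n,m$. So the stabilizers of $I_0$ and $gI_0$ are commensurable for all $g$, contrary to the hypothesis.

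Let $I$ be a segment with trivial pointwise stabilizer. Take disjoint half-trees $V_1,V_2$ such that every path from $V_1$ to $V_2$ contains $I$. Translating by \eqref{eq:prox}, we may assume that $V_1^c\subseteq C$. Then $p\in V_1$ and $V_2\subseteq C$. If $j\in J$ and $x,jx\in V_2$, then $j$ fixes $[p,x]\cap[p,jx]\supseteq I$ pointwise, so $j=1$. Thus $V_2$ is $J$-wandering.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:nonfree}}]
In free groups and closed surface groups all subgroups of infinite index are free. Let $G$ be any other non-solvable one-relator group, with $n\geq2$ generators.

If $N\neq1$, we are done by Theorems \ref{thm:main} and \ref{thm:free}. So $G$ has a branch system. If $G$ has torsion, apply Proposition \ref{prop:ht} with $H_0$ finite and non-trivial. By Lemma \ref{lem:gbs}, we may now assume that $G$ is torsion-free and commensurates no infinite cyclic subgroup. Its presentation complex is aspherical, so its Euler characteristic is $e(G)=2-n$.

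\medskip\noindent
{\bf Case 1. $n\geq3$.} If all two-generator subgroups are free, then $G$ has negative immersions \cite{lw}. It is then hyperbolic and virtually compact special \cite{linton}, and Lemma \ref{lem:cube} applies.

Otherwise, let $H$ be a non-free two-generator subgroup. Its image does not span $H_1(G;\Q)$. This is clear if that space has dimension at least $3$. If not, the dimension is $2$ and $H_2(G;\Q)=0$. By Stallings' theorem \cite{stallings}, elements which are linearly independent in $H_1(G;\Q)$ then generate a free group.

So an epimorphism $\chi:G\to\Z$ kills $H$. The corresponding Magnus splitting is non-ascending, since $e(G)\neq0$. The group $H$ preserves the height function defined by $\chi$ on the tree. Being finitely generated, it preserves a subtree of bounded height. Apply Lemma \ref{lem:subtree}.

\medskip\noindent
{\bf Case 2. $n=2$ and $G$ has a non-ascending Magnus splitting.} As in \cite{gkl}, we look in the kernel of the map to $\Z$. The groups $H_m=\langle t^iPt^{-i}:0\leq i\leq m\rangle$ are iterated amalgams, and they increase strictly. Since $0=e(G)=e(P)-e(A_0)$, we have
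\[
e(H_m)=(m+1)e(P)-m\,e(A_0)=e(A_0).
\]
A free group has no infinite strictly increasing chain of subgroups of bounded rank \cite{tak}. Hence $H=\bigcup_mH_m$ is not free. Let $v$ be the vertex with stabilizer $P$. The $H$-translates of the ray $v,tv,t^2v,\dots$ form an $H$-invariant subtree of non-negative height. Apply Lemma \ref{lem:subtree}.

\medskip

In the remaining cases $G=F*_\theta$, with $F$ free of finite rank at least $2$. We choose such a description with $F$ of least rank.

\medskip\noindent
{\bf Case 3. $\theta$ is surjective.} If $G$ is hyperbolic, then it is cubulated \cite{hw15}, and Lemma \ref{lem:cube} applies. Otherwise, by Brinkmann's theorem \cite{brink}, some $w\in F\setminus\{1\}$ lies in a subgroup $H\cong\Z^2$ of $G$. This subgroup preserves the axis, or the unique fixed point, of $w$ in $T_\theta$. Apply Lemma \ref{lem:subtree}.

\medskip\noindent
{\bf Case 4. $\theta$ is not surjective.} If $\theta$ is irreducible, then $G$ is hyperbolic \cite{mutirr}. Hyperbolic mapping tori of irreducible monomorphisms are cubulated \cite{hw16}, so Lemma \ref{lem:cube} applies.

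Otherwise there are a free factor $1\neq A\neq F$ and an element $s=ut^k$, with $u\in F$ and $k\geq1$, such that the endomorphism $\psi(x)=sxs^{-1}$ of $F$ maps $A$ into itself. Preimages of free factors under injective endomorphisms are free factors, so the increasing chain $\psi^{-m}(A)$ stabilizes.

It does not reach $F$. If it did, then for large $m$ the smallest free factor containing $\theta^m(F)$ would be a proper free factor $F'$ independent of $m$. The free factor $\theta^{-1}(F')$ would contain $\theta^m(F)$, and hence $F'$. Then $G$ would be the mapping torus of $\theta|_{F'}$, contrary to the choice of $F$. So we may assume that $\psi^{-1}(A)=A$.

The group $H=\langle A,s\rangle$ is the mapping torus of $\psi|_A$. It is non-cyclic and has Euler characteristic $0$, so it is not free. By Lemma \ref{lem:subtree}, it remains to find a proper $H$-invariant subtree of $T_\theta$. If $A$ fixes a point of $T_0$, this is the only fixed point of $\psi(A)$, so $H$ fixes it.

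Otherwise, let $T_A\subseteq T_0$ be the minimal $A$-invariant subtree. The increasing union $T_H=\bigcup_ms^{-m}T_A$ is $H$-invariant. The intersections $T_A\cap zT_A$, for $z\in F\setminus A$, have uniformly bounded diameter. Indeed, a long common segment contains two oriented edges which are equivalent under both $A$ and $zAz^{-1}$. As edge stabilizers in $F$ are trivial, this gives $A\cap zAz^{-1}\neq1$, whereas free factors are malnormal.

Take $y\in F\setminus A$ and a segment $I\subseteq T_0$ longer than this bound. If $T_H=T_\theta$, then $s^m(I\cup yI)\subseteq T_A$ for some $m$. So $s^mI\subseteq T_A\cap\psi^m(y)^{-1}T_A$. This is impossible, since $\psi^m(y)\notin A$ and $s^mI$ is at least as long as $I$. Thus $T_H$ is proper.
\end{proof}

\section{A finitely generated maximal subgroup}\label{sec:fg}

We start from the standard action of Houghton's group on three rays \cite{houghton}. We choose a relator which acts trivially and has a unique extremal position in the direction of each ray. This condition is suggested by Brown's computation of the Bieri-Neumann-Strebel invariant of one-relator groups \cite{brown}. Small cancellation is then arranged as in Rips' construction \cite{rips}.

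Let $X=\Z\sqcup\{1',2',\dots\}$, and let $a,b$ act on $X$ on the right as follows. The letter $a$ adds $1$ to each integer and fixes the primed points. The letter $b$ fixes the positive integers, and shifts the sequence $\dots,-2,-1,0,1',2',\dots$ one step forward.

Then $\tau=aba^{-1}b^{-1}$ acts as the transposition $(-1\ \,0)$. Its conjugates include $(k\ \,k+1)$ for all $k\in\Z$, as well as $(0\ \,1')$ and $(k'\ \,(k+1)')$ for all $k\geq1$. These generate all finitely supported permutations, so the action is highly transitive.

Both $a\tau a^{-1}$ and $b\tau b^{-1}$ act as $(-2\ \,{-1})$. The word $\sigma=a^{-2}\tau a^2$ acts as $(1\ \,2)$, which commutes with $b$. Hence the following four reduced words act trivially:
\begin{align*}
r_0&=a\tau a^{-1}b\tau b^{-1}=a^2ba^{-1}b^{-1}a^{-1}baba^{-1}b^{-2},\\
r_1&=\sigma b^{-1}\sigma b=a^{-1}ba^{-1}b^{-1}a^2b^{-1}a^{-1}ba^{-1}b^{-1}a^2b,\\
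u&=\tau^2=(aba^{-1}b^{-1})^2,\\
v&=b^{-1}\tau^{-2}b=(ab^{-1}a^{-1}b)^2.
\end{align*}
For $n\geq0$, put
\[
R_n=r_0r_1\cdot uv\cdot uv^2\cdots uv^n,\qquad G_n=\langle a,b\mid R_n\rangle .
\]
The group $G_n$ acts highly transitively on $X$. So the stabilizer $M_n$ of $0$ is a maximal subgroup of infinite index.

\begin{prop}\label{prop:six}
For every $n\geq0$, the group $M_n$ is free with basis
\[
aba^{-1},\quad a^2ba^{-2},\quad bab^{-1},\quad b^2ab^{-2},\quad a^{-1}b,\quad a^{-2}ba .
\]
\end{prop}

\begin{proof}
In the Schreier graph of $X$, the $a$-edges along $\Z$ and the $b$-edges along $0,1',2',\dots$ form a spanning tree. The other edges are, for $k\geq1$, the $b$-loop $e_{1,k}$ at $k$, the $a$-loop $e_{2,k}$ at $k'$, and the $b$-edge $e_{3,k}$ from $-k$ to $1-k$. By the Reidemeister-Schreier method, $M_n$ is generated by these edges, with one relation for each $x\in X$. It is read along the closed path $\ell_x$ labelled $R_n$ starting at $x$.

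Divide $X$ into the rays $X_1=\{1,2,\dots\}$, $X_2=\{1',2',\dots\}$ and $X_3=\{0,-1,\dots\}$. Let the depth $d_i(x)$ be $k$ if $x$ is the $k$-th point of $X_i$, and $0$ if $x\notin X_i$. Put $(m_1,m_2,m_3)=(2,2,3)$. The deepest vertex of $e_{i,k}$ has depth $k+m_i-2$.

Let $\chi_1,\chi_2$ be the exponent sums of $a$ and $b$, and let $\chi_3=-\chi_1-\chi_2$. For a letter $y$, we have $d_i(xy)=d_i(x)+\chi_i(y)$ if $x\in X_i$, and $d_i(xy)\leq\max\{0,\chi_i(y)\}$ otherwise. By induction, every word $w$ satisfies
\begin{equation}\label{eq:depth}
d_i(xw)\leq\max\Bigl\{d_i(x)+\chi_i(w),\ \max_{w'}\chi_i(w')\Bigr\},
\end{equation}
where $w'$ runs over the suffixes of $w$, including the empty one. The values of $\chi_i$ on the prefixes of our four words have the following ranges.
\[
\begin{array}{c|cccc}
 & r_0 & r_1 & u & v\\ \hline
\chi_1 & [0,2] & [-2,0] & [0,1] & [0,1]\\
\chi_2 & [0,2] & [-1,1] & [0,1] & [-1,0]\\
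\chi_3 & [-3,0] & [0,3] & [-2,0] & [-1,1]
\end{array}
\]
Every interval in row $i$ has length at most $m_i$. Exactly one of them reaches $m_i$, and it equals $[0,m_i]$. The path $\ell_x$ is a concatenation of closed paths at $x$ labelled by the four words. So \eqref{eq:depth} shows that $d_i\leq d_i(x)+m_i$ along $\ell_x$.

Let $x$ be the $k$-th point of $X_i$. By this bound, $\ell_x$ crosses no $e_{j,l}$ with $j\neq i$ and $l>2$, and no $e_{i,l}$ with $l>k+2$. By \eqref{eq:depth}, the depth $k+m_i$ can be reached only while reading the word with range $[0,m_i]$, which is used once in $R_n$. While that word is read the path stays in $X_i$, at depth $k$ plus the value of $\chi_i$ on the prefix.

In $r_0$, the value $\chi_1=2$ occurs only just before and after the third letter, which is $b$. The value $\chi_2=2$ occurs only just before and after the tenth letter, which is $a$. In $r_1$, the value $\chi_3=3$ occurs only between the eleventh and twelfth letters, which are $b^{-1}$ and $a$. In each case, $\ell_x$ crosses $e_{i,k+2}$ exactly once.

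Thus the relation at $x$ expresses $e_{i,k+2}$ in terms of the $e_{i,l}$ with $l<k+2$ and the $e_{j,l}$ with $l\leq2$. These are all the relations. Eliminating generators inductively leaves the six generators $e_{i,1},e_{i,2}$ and no relations. They correspond to the six words in the statement.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:fg}}]
By Proposition \ref{prop:six}, it suffices to show that for large $n$ the word $R_n$ satisfies $C'(1/6)$ and is not a proper power. It is cyclically reduced, of length more than $4n^2$.

Call a subword of the cyclic word $R_n$ or $R_n^{-1}$ a \emph{run} if it is a subword of a positive power of $v$ and is maximal with this property. No two-letter subword of $u$, or of a negative power of $v$, occurs in a positive power of $v$. So the block $v^j$ of $R_n$ lies in the run $v^ja$, of length $8j+1$, and all other runs have length bounded independently of $n$. Hence there is a constant $j_0$ such that, for $j_0\leq j\leq n$, exactly one run has length $8j+1$.

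For $n\geq j_0$, this shows that $R_n$ is not a proper power, and that no piece in $R_n$ contains one of these runs in its interior. Therefore all pieces have length $O(n)$, and $C'(1/6)$ holds for large $n$.
\end{proof}

\section{Questions}

Theorems \ref{thm:main}--\ref{thm:nonfree} are classifications, whereas Theorem \ref{thm:fg} only gives examples. These have two generators, and their actions on $X$ are not faithful when the group is torsion-free. This leaves two questions.

\medskip

{\bf Question 1.} Can a one-relator group with at least three generators have a finitely generated maximal subgroup of infinite index?

\medskip

{\bf Question 2.} Can an infinite hyperbolic one-relator group have a finitely generated maximal subgroup with trivial core?

\begin{thebibliography}{99}

\bibitem{am} A. Akhmedov and A. Mahmudov, \emph{Margulis-Soifer theorem for one-relator groups}, arXiv:2609.25125.

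\bibitem{bag} G. H. Bagherzadeh, \emph{Commutativity in one-relator groups}, J. London Math. Soc. (2) 13 (1976).

\bibitem{brink} P. Brinkmann, \emph{Hyperbolic automorphisms of free groups}, Geom. Funct. Anal. 10 (2000).

\bibitem{brown} K. S. Brown, \emph{Trees, valuations, and the Bieri-Neumann-Strebel invariant}, Invent. Math. 90 (1987).

\bibitem{bk} J. O. Button and R. P. Kropholler, \emph{Nonhyperbolic free-by-cyclic and one-relator groups}, New York J. Math. 22 (2016).

\bibitem{col04} D. J. Collins, \emph{Intersections of Magnus subgroups of one-relator groups}, in: Groups: topological, combinatorial and arithmetic aspects, London Math. Soc. Lecture Note Ser. 311, 2004.

\bibitem{col08} D. J. Collins, \emph{Intersections of conjugates of Magnus subgroups of one-relator groups}, Geom. Topol. Monogr. 14 (2008).

\bibitem{fmms} P. Fima, F. Le Ma\^itre, S. Moon and Y. Stalder, \emph{A characterization of high transitivity for groups acting on trees}, Discrete Anal. 2022, Paper No. 8.

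\bibitem{gjll} D. Gaboriau, A. Jaeger, G. Levitt and M. Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. 93 (1998).

\bibitem{gl} D. Gaboriau and G. Levitt, \emph{The rank of actions on $\R$-trees}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995).

\bibitem{gkl} G. Gardam, D. Kielak and A. D. Logan, \emph{The surface group conjectures for groups with two generators}, arXiv:2202.11093.

\bibitem{gg} T. Gelander and Y. Glasner, \emph{Countable primitive groups}, Geom. Funct. Anal. 17 (2008).

\bibitem{gm} T. Gelander and C. Meiri, \emph{Maximal subgroups of $SL(n,\Z)$}, Transform. Groups 21 (2016).

\bibitem{hw15} M. F. Hagen and D. T. Wise, \emph{Cubulating hyperbolic free-by-cyclic groups: the general case}, Geom. Funct. Anal. 25 (2015).

\bibitem{hw16} M. F. Hagen and D. T. Wise, \emph{Cubulating hyperbolic free-by-cyclic groups: the irreducible case}, Duke Math. J. 165 (2016).

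\bibitem{hickin} K. K. Hickin, \emph{Highly transitive Jordan representations of free products}, J. London Math. Soc. (2) 46 (1992).

\bibitem{houghton} C. H. Houghton, \emph{The first cohomology of a group with permutation module coefficients}, Arch. Math. 31 (1978).

\bibitem{ho} M. Hull and D. Osin, \emph{Transitivity degrees of countable groups and acylindrical hyperbolicity}, Israel J. Math. 216 (2016).

\bibitem{krop} P. H. Kropholler, \emph{Baumslag-Solitar groups and some other groups of cohomological dimension two}, Comment. Math. Helv. 65 (1990).

\bibitem{ll} G. Levitt and M. Lustig, \emph{Automorphisms of free groups have asymptotically periodic dynamics}, J. Reine Angew. Math. 619 (2008); arXiv:math/0407437.

\bibitem{linton} M. Linton, \emph{One-relator hierarchies}, arXiv:2202.11324.

\bibitem{lw} L. Louder and H. Wilton, \emph{Negative immersions for one-relator groups}, Duke Math. J. 171 (2022).

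\bibitem{ls} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{ms} G. A. Margulis and G. A. Soifer, \emph{Maximal subgroups of infinite index in finitely generated linear groups}, J. Algebra 69 (1981).

\bibitem{mo} A. Minasyan and D. Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. 362 (2015).

\bibitem{mv} A. Minasyan and M. Valiunas, \emph{Right-angled Artin subgroups and free products in one-relator groups}, arXiv:2404.15479.

\bibitem{mutirr} J. P. Mutanguha, \emph{Irreducible nonsurjective endomorphisms of $F_n$ are hyperbolic}, Bull. London Math. Soc. 52 (2020).

\bibitem{mut} J. P. Mutanguha, \emph{The dynamics and geometry of free group endomorphisms}, Adv. Math. 384 (2021); arXiv:2005.11896.

\bibitem{nb} C.-F. Nyberg-Brodda, \emph{SQ-universality and bounded cohomology of subgroups of one-relator groups}, arXiv:2612.13546.

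\bibitem{rips} E. Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. 14 (1982).

\bibitem{ros} A. Rosenmann, \emph{On the intersection of subgroups in free groups: echelon subgroups are inert}, Groups Complex. Cryptol. 5 (2013).

\bibitem{stallings} J. Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965).

\bibitem{tak} M. Takahasi, \emph{Note on chain conditions in free groups}, Osaka Math. J. 3 (1951).

\bibitem{wilton} H. Wilton, \emph{Surface groups among cubulated hyperbolic and one-relator groups}, arXiv:2406.02121.

\end{thebibliography}

\end{document}
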